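\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\lk}{\mathcal{L}}

\title{A simple proof of the positive co-degree\\ Erd\H os-Ko-Rado theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\h$ be an intersecting $r$-uniform hypergraph on $n$ vertices in which
each $(r-1)$-set lies in either no hyperedge or at least $k$ hyperedges, where
$k\leq r$. Balogh, Lemons and Palmer proved that, for $n$ large, the largest
such $\h$ consists of all $r$-sets with at least $k$ vertices in a fixed
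$(2k-1)$-set. We give a short, self-contained proof by an exchange argument.
It needs neither sunflowers nor bounds on critical hypergraphs. The same proof
works for all $n\geq 5r^{k+2}$, which confirms a threshold suggested by those
authors.
\end{abstract}

\section{Introduction}

A hypergraph is {\it intersecting} if any two of its hyperedges have a common
vertex. Erd\H os, Ko and Rado~\cite{EKR} showed that an intersecting
$r$-uniform hypergraph on $n\geq 2r$ vertices has at most $\binom{n-1}{r-1}$
hyperedges. Minimum degree analogues of their theorem were found by Huang and
Zhao~\cite{HZ} and by Kupavskii~\cite{Ku}. This note concerns a variant due to
Balogh, Lemons and Palmer~\cite{BLP}, in which sets of degree zero are
disregarded. Throughout, we identify a hypergraph with its set of hyperedges.

\begin{defn}
The \emph{minimum positive co-degree} $\delta^+_{r-1}(\h)$ of a non-empty
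$r$-uniform hypergraph $\h$ is the least non-zero value of
$|\{h\in\h : S\subseteq h\}|$ as $S$ ranges over the $(r-1)$-sets of vertices.
\end{defn}

The extremal hypergraphs are the following.

\begin{defn}
Let $1\leq k\leq r$ and let $W$ be a set of $2k-1$ vertices. The
\emph{$k$-kernel system} with \emph{kernel} $W$ consists of all $r$-sets of
vertices that meet $W$ in at least $k$ vertices.
\end{defn}

A $k$-kernel system is intersecting because any two $k$-subsets of $W$ meet.
On $n\geq r+k-1$ vertices its minimum positive co-degree is at least $k$.
Indeed, an $(r-1)$-set with exactly $k-1$ vertices in $W$ lies in $k$
hyperedges, one with more lies in $n-r+1\geq k$, and one with fewer lies in
none.

Our purpose is to give a simple proof of the main theorem of~\cite{BLP}.

\begin{thm}[Balogh, Lemons and Palmer,~\cite{BLP}]\label{main}
Fix $1\leq k\leq r$ and let $n$ be sufficiently large. If $\h$ has the maximum
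number of hyperedges among intersecting $r$-uniform $n$-vertex hypergraphs
with $\delta^+_{r-1}(\h)\geq k$, then $\h$ is a $k$-kernel system.
\end{thm}

Let us recall the earlier proofs. The original one uses the delta-system
method. It obtains a large sunflower with a small core from a lemma of Mubayi
and Zhao~\cite{MZ}, constructs a second sunflower from the first, and exchanges
vertices between their cores. Spiro~\cite{Sp} extended this approach to
$t$-intersecting hypergraphs. Frankl and Wang~\cite{FW1} gave another proof and
showed that $n\geq 28r$ suffices when $k=2$.

The simplest earlier proof that we know, and the closest to ours, is a later
one by Frankl and Wang~\cite{FW2}. They take a smallest {\it support}, that is,
a vertex set inside which every two hyperedges meet. They bound its size by a
theorem of Tuza~\cite{Tu} on critical intersecting hypergraphs, of which they
also prove a weaker form by counting permutations. They then observe that the
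smallest traces on the support inherit the co-degree condition, and apply the
case $r=k$ of the theorem, which they treat separately.

The simplification here is that no support is needed. It is enough to have a
set $X$ and {\it just two} hyperedges that have smallest possible trace on $X$
and are disjoint outside $X$. These can be found greedily: if a hyperedge with
smallest trace has no such partner, then adding it to $X$ increases the size of
the smallest trace. So no theorem is required to bound $|X|$, and all that
remains is one short exchange lemma. The cases $k=1$ and $k=r$ need no separate
treatment.

Two ideas are borrowed. The inheritance of the co-degree condition by smallest
traces is adapted from~\cite{FW2}. Exchanging one vertex at a time goes back
to~\cite{BLP}, and it is applied to pairs with smallest intersection
in~\cite{Sp,FW2}. In particular, the case $\A=\B$ of Lemma~\ref{exchange} below
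is known: the equality $t=k$ is in~\cite{BLP} and the structure is
in~\cite{FW2}. None of these results is assumed in our proof.

Balogh, Lemons and Palmer suggested that Theorem~\ref{main} should be true for
$n\geq cr^{k+2}$ with $c$ polynomial in $k$, and they verified this for
$k\leq3$. In Section~\ref{threshold-section} we check that our proof gives this
for every $k$, with $c=5$.

\section{Proof of Theorem~\ref{main}}\label{proof-section}

We write $A-x$ for $A\setminus\{x\}$ and $A+y$ for $A\cup\{y\}$. Hypergraphs
$\A$ and $\B$ are {\it cross-intersecting} if each member of $\A$ meets each
member of $\B$. Note that if $|W|=2k-1$, then a set that meets every $k$-subset
of $W$ has at least $k$ vertices in $W$.

\begin{lemma}\label{exchange}
Let $1\leq t\leq k$ and let $\A$ and $\B$ be non-empty cross-intersecting
$t$-uniform hypergraphs, each with minimum positive co-degree at least $k$.
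Then $t=k$ and $\A=\B=\binom{W}{k}$ for some $(2k-1)$-set $W$.
\end{lemma}

\begin{proof}
Take any $A\in\A$ and $B\in\B$ with $|A\cap B|$ minimum, and let
$x\in A\cap B$. At least $k$ vertices $y\notin A-x$ satisfy $A-x+y\in\A$, and
by minimality they all lie in $B$. Hence
\[
k\leq |B\setminus(A-x)| = t-|A\cap B|+1\leq t\leq k.
\]
Equality holds throughout, so $t=k$, $A\cap B=\{x\}$, and $A-x+y\in\A$ for
every $y\in B$. By symmetry, $B-x+y\in\B$ for every $y\in A$. As the minimum is
$1$, these exchanges are available for every pair in $\A\times\B$ with exactly
one common vertex.

Put $W=A\cup B$. Call an ordering $w_1,\dots,w_{2k-1}$ of $W$ {\it good} if
\[
\{w_1,\dots,w_k\}\in\A \quad\text{and}\quad \{w_k,\dots,w_{2k-1}\}\in\B.
\]
The pair $A,B$ gives a good ordering. We have just shown that a good ordering
stays good when its middle entry is swapped with any other entry. These swaps
generate all permutations, so every ordering is good. Thus $\A$ and $\B$ both
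contain $\binom{W}{k}$. Each of their members therefore meets every $k$-subset
of $W$, and so is itself a $k$-subset of $W$.
\end{proof}

A {\it $t$-transversal} of a hypergraph is a set that contains at least $t$
vertices of every hyperedge.

\begin{proof}[Proof of Theorem~\ref{main}]
Comparing $\h$ with a $k$-kernel system gives $|\h|\geq\binom{n-k}{r-k}$.
Hence, for $n$ large,
\begin{equation}\label{large}
|\h|>\binom{(k+2)r}{k+1}\binom{n-k-1}{r-k-1},
\end{equation}
where the right-hand side is read as $0$ if $r=k$. The right-hand side is an
upper bound on the number of $r$-sets with more than $k$ vertices in a given
set of size at most $(k+2)r$. Therefore
\begin{equation}\label{none}
\h \text{ has no $(k+1)$-transversal of size at most } (k+2)r.
\end{equation}

Let $t$ be the least positive integer such that $\h$ has no $(t+1)$-transversal
of size at most $(t+1)r$. Then $t\leq k$ by~\eqref{none}, and $\h$ has a
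$t$-transversal $X$ with $|X|\leq tr$ (if $t=1$, take any hyperedge). Call a
hyperedge $g$ {\it tight} if $|g\cap X|=t$, and in that case put
\[
\lk(g)=\{A\subseteq X : A\cup(g\setminus X)\in\h\}.
\]
As $X$ is not a $(t+1)$-transversal, we may fix a tight hyperedge $h$.

\begin{claim}\label{links}
If $g\in\h$ has at most $t$ vertices in $X\cup h$, then $g$ is tight, $t=k$,
and $\lk(g)=\lk(h)=\binom{W}{k}$ for some $(2k-1)$-set $W$.
\end{claim}

\begin{proof}
Since $X$ is a $t$-transversal, $g$ is tight and $g\setminus X$ is disjoint
from $h\setminus X$. As $\h$ is intersecting, the non-empty $t$-uniform
hypergraphs $\lk(g)$ and $\lk(h)$ are therefore cross-intersecting. If
$x\in A\in\lk(g)$, then at least $k$ vertices extend the $(r-1)$-set
$(A-x)\cup(g\setminus X)$ to a hyperedge of $\h$. They all lie in $X$, because
this set has only $t-1$ vertices in $X$. So $\lk(g)$, and likewise $\lk(h)$,
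has minimum positive co-degree at least $k$. Now apply Lemma~\ref{exchange}.
\end{proof}

By the choice of $t$, the set $X\cup h$ is not a $(t+1)$-transversal, so a
hyperedge as in Claim~\ref{links} exists. Thus $t=k$ and
$\lk(h)=\binom{W}{k}$ for a $(2k-1)$-set $W$.

Now let $f$ be any hyperedge. By~\eqref{none}, some hyperedge $g$ has at most
$k$ vertices in $X\cup h\cup f$. It already has $k$ vertices in $X$, so
$g\setminus X$ is disjoint from $f$. Hence $f$ meets every member of $\lk(g)$.
By Claim~\ref{links} we have $\lk(g)=\lk(h)=\binom{W}{k}$, so
$|f\cap W|\geq k$. Thus $\h$ is contained in the $k$-kernel system with kernel
$W$, and by maximality the two are equal.
\end{proof}

\begin{remark}\normalfont
Maximality was used only to obtain~\eqref{large} and in the last sentence. So,
for any $n$, an intersecting $r$-uniform hypergraph $\h$ with
$\delta^+_{r-1}(\h)\geq k$ that satisfies~\eqref{large} is contained in a
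$k$-kernel system. This is an explicit form of the stability result noted
in~\cite{BLP}.
\end{remark}

\section{An improved threshold on $n$}\label{threshold-section}

The proof of Theorem~\ref{main} is complete, and it takes only a calculation to
see how large $n$ has to be.

\begin{prop}\label{threshold}
For all $1\leq k\leq r$, Theorem~\ref{main} holds whenever $n\geq 5r^{k+2}$.
\end{prop}

\begin{proof}
We have $n\geq r+k-1$, so $\h$ is at least as large as a $k$-kernel system, and
it suffices to verify~\eqref{large}. This is trivial if $r=k$, so let $r>k$.

A given element of an $(n-k)$-set lies in a proportion
$\frac{r-k}{n-k}<\frac rn$ of its $(r-k)$-subsets. Hence the proportion of
these subsets that avoid $k-1$ given elements is at least
$1-\frac{(k-1)r}{n}\geq 1-\frac{1}{5r}\geq\frac{9}{10}$. Counting the $r$-sets
with exactly $k$ vertices in the kernel, we get
\begin{align*}
|\h| &\geq \binom{2k-1}{k}\binom{n-2k+1}{r-k}
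      \geq \frac{9}{10}\binom{2k-1}{k}\binom{n-k}{r-k}\\
     &> \frac{9}{2}\binom{2k-1}{k}\,r^{k+1}\binom{n-k-1}{r-k-1},
\end{align*}
where the last step uses $\frac{n-k}{r-k}>\frac nr\geq 5r^{k+1}$. Since
$\binom{(k+2)r}{k+1}\leq\frac{(k+2)^{k+1}}{(k+1)!}r^{k+1}$, it remains to show
that
\[
\frac{(k+2)^{k+1}}{(k+1)!}\leq\frac92\binom{2k-1}{k}.
\]
For $k=1$ this is an equality. Passing from $k$ to $k+1$ multiplies the
left-hand side by $\left(1+\frac{1}{k+2}\right)^{k+2}<3$ and the right-hand
side by $\frac{4k+2}{k+1}\geq3$.
\end{proof}

Smaller thresholds are known for $k\leq3$ and for $k=r$; see~\cite{BLP,FW1}.
For $4\leq k<r$, Frankl and Wang~\cite{FW2} require
\[
n\geq 2(k+1)^k\, r\binom{2r-1}{r}\binom{2k-1}{k}^{-1},
\]
which is exponential in $r$ when $k$ is fixed. As far as we know,
Proposition~\ref{threshold} gives the first threshold that is polynomial in $r$
for each fixed $k\geq4$. We do not know whether a threshold linear in $r$
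suffices for every fixed $k$, as it does for $k\leq2$.

\begin{thebibliography}{9}

\bibitem{BLP}
J.~Balogh, N.~Lemons and C.~Palmer,
Maximum size intersecting families of bounded minimum positive co-degree,
{\it SIAM J. Discrete Math.} 35 (2021), 1525--1535.

\bibitem{EKR}
P.~Erd\H os, C.~Ko and R.~Rado,
Intersection theorems for systems of finite sets,
{\it Quart. J. Math. Oxford Ser. (2)} 12 (1961), 313--320.

\bibitem{FW1}
P.~Frankl and J.~Wang,
Intersecting families without unique shadow,
{\it Combin. Probab. Comput.} 33 (2024).

\bibitem{FW2}
P.~Frankl and J.~Wang,
Intersecting families with large shadow degree,
arXiv:2406.00465 (2024).

\bibitem{HZ}
H.~Huang and Y.~Zhao,
Degree versions of the Erd\H os-Ko-Rado theorem and Erd\H os hypergraph
matching conjecture,
{\it J. Combin. Theory Ser. A} 150 (2017), 233--247.

\bibitem{Ku}
A.~Kupavskii,
Degree versions of theorems on intersecting families via stability,
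{\it J. Combin. Theory Ser. A} 168 (2019), 272--287.

\bibitem{MZ}
D.~Mubayi and Y.~Zhao,
Forbidding complete hypergraphs as traces,
{\it Graphs Combin.} 23 (2007), 667--679.

\bibitem{Sp}
S.~Spiro,
On $t$-intersecting hypergraphs with minimum positive codegrees,
arXiv:2110.10317 (2021).

\bibitem{Tu}
Zs.~Tuza,
Critical hypergraphs and intersecting set-pair systems,
{\it J. Combin. Theory Ser. B} 39 (1985), 134--145.

\end{thebibliography}

\end{document}
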